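\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cala{\mathcal{A}}
\def\calk{\mathcal{K}}
\def\calq{\mathcal{Q}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary Genus of Bing Doubles and the Concordance Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston and Van Cott used the signature of a knot $K$ to bound the genera of the surfaces spanning any boundary link concordant to the iterated Bing double $B_n(K)$. We prove that each such surface has genus at least $2^n$ times the algebraic concordance genus of $K$. This bound is attained in every algebraic concordance class. It solves their problem on the figure eight knot, for which the minimum is $2^n$. A second bound gives exact values for algebraically slice knots of every concordance genus. We also show that a reversible knot with a slice iterated Bing double is rationally slice.
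\end{abstract}

\maketitle

\section{Introduction}

Bing doubling replaces a knot $K\subset S^3$ by a two component link in its tubular neighborhood. Performing the operation $n\ge 1$ times gives a link $B_n(K)$ with $2^n$ components. If $K$ has genus $h$, these components bound disjoint Seifert surfaces, each of genus $2^nh$; see~\cite{cim} and~\cite[Section 4]{lvc}. Let $\beta_n(K)$ be the least genus of a surface $F_i$, taken over all $i$ and all boundary links $J=\partial(F_1,\ldots,F_{2^n})$ concordant to $B_n(K)$. Concordant knots have concordant Bing doubles, so
\begin{equation}\label{upper}
\beta_n(K)\le 2^n g_c(K).
\end{equation}
Here $g_c(K)$ is the concordance genus, the least genus of a knot concordant to $K$.

Work in the other direction began with obstructions to slicing; see~\cite{cha, clr, cim, chl, harvey, vc}. In particular, Cha and Kim~\cite{ck} proved that $K$ is algebraically slice whenever some $B_n(K)$ is slice. Livingston and Van Cott~\cite{lvc} then obtained the genus bound $\beta_n(K)\ge 2^n|\nu(K)|$. Their $\nu$ is any additive invariant which is unchanged by reversal and bounds the genus of surfaces in $\zz_{(2)}$--homology balls, such as half a Levine--Tristram signature or, smoothly, $\tau$. All such invariants vanish on knots of finite concordance order, and the value of $\beta_n$ for the figure eight knot was posed as a problem in~\cite{lvc}.

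Our main result replaces signatures by the whole algebraic concordance class. Define the {\it algebraic concordance genus} $g_a(K)$ to be the least genus of a knot representing the same element as $K$ in Levine's group~\cite{levine}.

\begin{theorem}\label{main}
If $B_n(K)$ is concordant to a boundary link $J=\partial(F_1,\ldots,F_{2^n})$, then genus$(F_i)\ge 2^n g_a(K)$ for every $i$.
\end{theorem}

By~\eqref{upper}, equality is attained for a knot of least genus in each algebraic concordance class. So no better bound depends only on that class. Since $|\sigma_{j/p}(K)|\le 2g_a(K)$, the theorem contains the signature bounds of~\cite{lvc}. It also contains the theorem of Cha and Kim. The bound from $\tau$ is independent of it.

\vskip.1in
\noindent{\bf Note on categories\ } One may define $\beta_n$ and $g_c$ smoothly or in the locally flat category, and our results hold in both. The lower bounds allow the concordance to lie in any $\zz_{(2)}$--homology cobordism, where $\zz_{(2)}$ is the ring of fractions with odd denominator. Seifert surfaces are connected.
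\vskip.1in

By the Fox--Milnor condition, $2g_a(K)$ is at least the total degree of the symmetric irreducible factors having odd multiplicity in the Alexander polynomial $\Delta_K$. Let $C_j$ be the amphichiral two-bridge knot of genus one with polynomial $j^2z^2-(2j^2+1)z+j^2$. These polynomials are irreducible, and $C_1$ is the figure eight knot. Theorem~\ref{main} and~\eqref{upper} give the following.

\begin{corollary}
If $g_a(K)=g_c(K)$, then $\beta_n(K)=2^ng_c(K)$. In particular, $\beta_n(4_1)=2^n$. More generally, the knot $C_1\#\cdots\#C_r$, which has concordance order two, has $\beta_n=2^nr$.
\end{corollary}

Our second bound applies to algebraically slice knots as well. Let $M_K$ be zero surgery on $K$, let $\Lambda=\qq[z^{\pm1}]$, and let $\cala=H_1(M_K;\Lambda)$. A submodule $Q\subset\cala$ determines a normal subgroup of $\pi_1(M_K)$, consisting of the elements of the commutator subgroup whose classes lie in $Q$. Let $\rho(K,Q)$ be the von Neumann $\rho$--invariant of the corresponding cover. For isotropic $Q$ these are the first-order signatures of~\cite{chl}, and $\rho(K,\cala)=\rho_0(K)$ is the average of the signature function. Put
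$$g_\rho(K)=\min\{\dim_\qq Q-\tfrac12\dim_\qq\cala \ :\ \rho(K,Q)=\rho_0(K)\}.$$

\begin{theorem}\label{second}
For every knot $K$, $\beta_n(K)\ge 2^ng_\rho(K)$.
\end{theorem}

\begin{corollary}\label{generic}
Suppose $K_0$ bounds a disk with $2h$ bands whose Seifert matrix is nonsingular. Form $K$ by tying a knot $L$, without twisting, into each band. If $|\rho_0(L)|$ is large enough, then $g_c(K)=h$ and $\beta_n(K)=2^nh$ for all $n$. Consequently, for every knot $K'$ and every $h\ge g_a(K')$, some knot algebraically concordant to $K'$ has $g_c=h$ and $\beta_n=2^nh$.
\end{corollary}

These results suggest that~\eqref{upper} is always an equality. We do not prove this. It would imply that a knot with a slice Bing double is slice, a well known open problem. For reversible knots we obtain a rational form of that statement.

\begin{theorem}\label{reversible}
Suppose $K$ is concordant to its reverse $K^r$. Then the $(2,1)$--cable of $K$ bounds a surface of genus at most $3\beta_n(K)$ in a $\zz_{(2)}$--homology ball. If $\beta_n(K)=0$, in particular if $B_n(K)$ is slice, then $K$ is slice in a rational homology ball.
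\end{theorem}

The proof in~\cite{lvc} finds $2^n$ copies of $K$ or $K^r$ in a covering knot, where they may cancel in concordance. We assign a separate variable to each lift of $F_i$ in a finite cover. The $2^n$ copies then lie over different primes and cannot cancel.

Several ingredients come from earlier work. Covers with $p$--group symmetry were applied to Bing doubles in~\cite{cha, cf, clr, ck}. The role of odd denominators in algebraic concordance goes back to~\cite{co, chamem, clr}. Bounding $g_c$ by polynomials and Witt classes is due to Casson and Livingston~\cite{liv1, liv2}. The infection cobordism and the metabelian signature argument are adapted from~\cite{chl, harvey}. For recent work on multivariable Witt invariants of links, see~\cite{ccs}.

\section{Linking forms and the algebraic concordance genus}

Let $O$ be a principal ideal domain with involution and with fraction field $\calk$. A {\it linking form} is a nonsingular hermitian $\calk/O$--valued pairing on a finitely generated torsion module. A {\it metabolizer} is a submodule equal to its orthogonal complement. A form is {\it anisotropic} if it vanishes on no nonzero submodule.

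We use the following standard facts; see~\cite{hillman}. Forms and metabolizers split according to the primary decomposition, each prime being grouped with its conjugate. Each Witt class has a unique anisotropic representative. It is obtained from any other representative as $L^\perp/L$, with $L$ maximal isotropic, and so it has the least length in its class.

The Blanchfield form $Bl_K$ is a linking form on $\cala$. The next lemma is classical in substance, and we prove it in the appendix.

\begin{lemma}\label{witt}
The form $Bl_K$ is Witt equivalent to a sum $\bigoplus_\lambda h_\lambda/\lambda$ over distinct irreducible factors $\lambda=\bar\lambda$ of $\Delta_K$. Each $h_\lambda$ is an anisotropic hermitian form, of rank $r_\lambda$, over the field $\Lambda/(\lambda)$, whose involution is nontrivial. Moreover $\sum r_\lambda\deg\lambda=2g_a(K)$.
\end{lemma}

\begin{lemma}\label{extend}
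Let $h$ be an anisotropic hermitian form over a field $E$ of characteristic zero with nontrivial involution. Then $h$ remains anisotropic over $E(s)$, where $s$ is an indeterminate and $\bar s=s^{-1}$. It also remains anisotropic over any odd degree extension $E'$ carrying an extension of the involution.
\end{lemma}

\begin{proof}
A nonzero isotropic vector over $E(s)$ can be scaled so that its entries are polynomials, not all vanishing at $s=1$. Setting $s=1$ gives a nonzero isotropic vector over $E$.

For the second statement, let $E_0\subset E$ and $E_0'\subset E'$ be the fixed fields. Then $E'=E\otimes_{E_0}E_0'$ and $[E_0':E_0]$ is odd. The quadratic form $y\mapsto h(y,y)$ over $E_0$ is anisotropic. By Springer's theorem~\cite[VII.2.7]{lam}, anisotropic quadratic forms stay anisotropic in odd degree extensions.
\end{proof}

\section{Commutator notation for Bing doubling and a covering theorem}\label{covers}

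Let $U$ be the trivial link of $2^n$ components. The link $B_n(K)$ arises from $U$ by infection along an unknotted curve $\eta$, the meridian of the solid torus in which the doubling takes place. That is, a neighborhood of $\eta$ is replaced by the exterior of $K$, with meridian and longitude interchanged.

The meridian of a solid torus is the commutator of meridians of the two components of the Bing double of its core. By induction, $\eta$ is represented by an iterated commutator $w$ of a meridian basis of the free group $G=\pi_1(S^3-U)$, with each generator used as an entry once. Fix $i$, and let $x$ be the $i$th generator. Working outward from $x$, we have $w=w_n$, where
$$w_0=x,\qquad w_j=(w_{j-1}v_jw_{j-1}^{-1}v_j^{-1})^{\pm1}.$$
The $v_j$ are nontrivial words in disjoint sets of generators, none containing $x$. Hence in $\zz[G]$,
$$(1-v_n)\cdots(1-v_1)=\sum_{d\in D}\epsilon_d\, d,\qquad \epsilon_d=\pm1,$$
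where $D$ is a set of $2^n$ distinct elements containing $1$.

Free groups are residually finite $2$--groups. So there is a surjection $\theta\co G\to P$ onto a finite $2$--group which kills $x$ and is injective on the set of products $DD$. We identify $D$ with its image in $P$.

The translates $aD$, for $a\in P$, are distinct. Indeed, if $aD=D$ then $a=\theta(d)$ for some $d\in D$. Injectivity on $DD$ gives $dD=D$ in $G$, and so $d=1$ because $G$ is torsion free. Introduce a variable $t_a$ for each $a\in P$, and set
$$u_a=\prod_{d\in D}t_{ad}^{\,\epsilon_d}.$$
Different monomials $u_a$ involve different sets of variables.

Recall that if a group $\Gamma$ is poly-torsion-free-abelian (PTFA), then $\qq\Gamma$ has a skew field of fractions $\calk\Gamma$.

\begin{theorem}[Covering Theorem]\label{cover}
Suppose $B_n(K)$ is concordant to $J=\partial(F_1,\ldots,F_{2^n})$, and let $g=$ genus$(F_i)$. There is a compact connected oriented $4$--manifold $Y$ with boundary $N\amalg\coprod_{a\in P}-M_a$, where $N$ is connected and each $M_a$ is a copy of $M_K$, with the following properties.
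\begin{enumerate}
\item $N$ contains disjoint closed oriented surfaces $S_a$ of genus $g$, indexed by $a\in P$.
\item For some odd $c$, there is a homomorphism $\psi$ from $H_1(Y)$ to the free abelian group on the $t_a^{1/c}$ such that $\psi(\gamma)=\prod t_a^{\,\gamma\cdot S_a}$ for loops $\gamma$ in $N$, and $\psi$ takes the meridian of $M_a$ to $u_a$.
\item If a homomorphism from $\pi_1(Y)$ to a PTFA group $\Gamma$ is nontrivial on the meridian of each $M_a$, then $H_2(Y;\calk\Gamma)=0$ and $H_1(N;\calk\Gamma)\to H_1(Y;\calk\Gamma)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $M_U$, $M_B$ and $M_J$ for the zero surgeries on $U$, $B_n(K)$ and $J$. Surgery along the concordance gives a $\zz_{(2)}$--homology cobordism $W$ from $M_B$ to $M_J$, in which corresponding meridians are freely homotopic.

Let $H$ be the boundary connected sum of $2^n$ copies of $S^1\times B^3$, so that $\partial H=M_U$ and $\pi_1(H)=G$. Form $V$ from $H$ and $M_K\times I$ by identifying a neighborhood of $\eta$ in $M_U$ with the surgery solid torus in $M_K\times 1$. Then $\partial V=M_B\amalg -M_K$, and $w$ is freely homotopic to the meridian of $M_K$. Up to homotopy, $V$ is obtained from $M_B$ by attaching a $2$--cell along the longitude of $K$, followed by cells of higher dimension. (Compare~\cite[Section 2]{chl}.) Let $X=V\cup_{M_B}W$, so that $H_*(X,V;\zz_{(2)})=0$.

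We use Stallings' theorem~\cite{stallings} in this form. Suppose a map $Z\to Z'$ of connected spaces is an isomorphism on $H_1(-;\zz/2)$ and onto on $H_2(-;\zz/2)$. Then every homomorphism from $\pi_1(Z)$ to a finite $2$--group factors through $\pi_1(Z')$.

Since $\theta(w)=1$, we can extend $\theta$ over $\pi_1(V)$, trivially on $\pi_1(M_K)$. By Stallings' theorem it extends over $\pi_1(X)$. Let $Y\to X$ be the resulting regular cover, and denote preimages by tildes. The preimage of $M_K$ consists of $|P|$ copies of $M_K$. The preimage $N$ of $M_J$ is connected, since $M_J\to X$ is onto on $H_1(-;\zz/2)$ and $P$ is a $2$--group.

The module $(\zz/2)[P]$ has a filtration whose quotients are trivial modules. Therefore the pairs $(Y,\widetilde V)$, $(\widetilde W,\widetilde M_B)$ and $(\widetilde W,N)$ are all $\zz_{(2)}$--acyclic. The exterior of $K$ lifts homeomorphically, so the lifts of its longitude are null-homologous in $\widetilde M_B$. Thus $H_1(\widetilde M_B)\cong H_1(\widetilde V)$. Together these facts show that inclusion induces
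\begin{equation}\label{iso}
H_1(N;\zz_{(2)})\cong H_1(Y;\zz_{(2)}).
\end{equation}

(1) Cap off the surfaces $F_j$ to obtain disjoint closed surfaces $\widehat F_j\subset M_J$. They determine a map from $M_J$ to a wedge of $2^n$ circles which is constant on each $\widehat F_j$. This map satisfies the hypotheses of Stallings' theorem, so $\theta$ is trivial on $\pi_1(\widehat F_i)$. Hence $\widehat F_i$ lifts to $|P|$ disjoint copies of itself.

(2) The cover $\widetilde H$ is homotopy equivalent to a graph with vertex set $P$, and $x$ lifts to a loop $x_a$ at each vertex $a$. Lift a free homotopy from $x$ to the meridian of $J_i$, a curve which meets $\widehat F_i$ once. It carries $x_a$ to a curve $x_a'\subset N$ meeting exactly one lift of $\widehat F_i$, in a single point. Call that lift $S_a$. Then $x'_a\cdot S_b=\delta_{ab}$.

By~\eqref{iso}, intersection with $S_b$ extends to a homomorphism $\phi_b\co H_1(Y)\to\zz_{(2)}$, and $\phi_b(x_a)=\delta_{ab}$. Let $c$ be a common odd denominator for the values of all the $\phi_b$, and put $\psi=\prod t_b^{\phi_b}$.

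For $y\in\ker\theta\subset G$, write $[y]_a$ for the homology class of the lift of $y$ starting at $a$. Then $[vyv^{-1}]_a=[y]_{a\theta(v)}$. Consequently
$$[w_j]_a=\pm\big([w_{j-1}]_a-[w_{j-1}]_{a\theta(v_j)}\big),\qquad\text{and so}\qquad [w]_a=\pm\sum_{d\in D}\epsilon_d\,x_{ad}.$$
The sign does not depend on $a$. Let $M_a$ be the copy of $M_K$ attached along this lift of $w$. After reversing the orientations of all the $S_b$ if necessary, $\psi$ takes its meridian to $u_a$.

(3) By~\cite[Proposition 2.10]{cot}, a finite pair whose rational homology vanishes through some degree has vanishing $\calk\Gamma$--homology through that degree. Thus $H_*(Y,\widetilde V;\calk\Gamma)=0$. A circle which maps nontrivially to $\Gamma$ is $\calk\Gamma$--acyclic. Applying the same proposition to $M_a$ and its meridian shows that $H_0(M_a;\calk\Gamma)=H_1(M_a;\calk\Gamma)=0$. By duality, $M_a$ is acyclic.

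Up to homotopy, $\widetilde V$ is a graph with the $M_a$ attached along their meridians. The Mayer--Vietoris sequence now gives $H_2(Y;\calk\Gamma)=H_2(\widetilde V;\calk\Gamma)=0$. Finally,
$$H_2(Y,N;\calk\Gamma)\cong H^2(Y,\textstyle\coprod M_a;\calk\Gamma)\cong H^2(Y;\calk\Gamma)=0,$$
which gives the injectivity.
\end{proof}

\section{Boundary genus and torsion}\label{torsion}

Keep the notation of Theorem~\ref{cover}. Single out the variable $t=t_1$ belonging to the identity of $P$, and define
$$k=\qq(t_b: b\ne1),\quad R=k[t^{\pm1}],\qquad k'=\qq(t_b^{1/c}: b\ne 1),\quad R'=k'[t^{\pm1/c}].$$
The rings $R$ and $R'$ are principal ideal domains, with the involution inverting every variable. The map $\psi$ gives $R'$--coefficients on $Y$ and $R$--coefficients on $N$. Let $T$ be the torsion submodule of $H_1(N;R)$.

\begin{lemma}\label{degree}
$\dim_kT\le 2g$.
\end{lemma}

\begin{proof}
Let $N_0$ be $N$ cut along $S=S_1$. On $N_0$ the coefficient system takes values in $k$. On $S$ it is trivial, because the surfaces $S_b$ are disjoint and two-sided. Thus $H_1(S;k)=k^{2g}$. There is an exact sequence
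$$H_1(S;k)\otimes R\xrightarrow{\,t\,i_+-i_-\,}H_1(N_0;k)\otimes R\to H_1(N;R)\to H_0(S;k)\otimes R.$$
The last module is free, so $T$ is the torsion submodule of the cokernel of the first map. That map has rank $r\le 2g$, and its entries have degree at most one in $t$. The order of $T$ is the greatest common divisor of its $r\times r$ minors, so it has degree at most $2g$.
\end{proof}

The monomial $u_a$ involves $t$ exactly when $a\in D^{-1}$, and there are $2^n$ such $a$.

\begin{lemma}\label{coprime}
Let $a\in D^{-1}$, let $\lambda\in\Lambda$ be irreducible, and let $E=\Lambda/(\lambda)$. Then $\lambda(u_a)$ is irreducible in $R$, of degree $\deg\lambda$, with residue field $E(t_b:b\ne1)$. If $a'\in P$ is different from $a$ and $0\ne\lambda'\in\Lambda$, then $\lambda(u_a)$ does not divide $\lambda'(u_{a'})$.
\end{lemma}

\begin{proof}
The element $u_a$ is $t^{\pm1}$ times a unit of $k$, so $R=k[u_a^{\pm1}]$. Since $k$ is purely transcendental over $\qq$, the first assertion follows.

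Write $u_{a'}$ as a power of $u_a$ times a monomial in the $t_b$ with $b\ne1$. This monomial is nontrivial, since $u_a$ and $u_{a'}$ involve different nonempty sets of variables. Hence the image of $u_{a'}$ in the residue field is transcendental over $E$, and it is not a root of $\lambda'$.
\end{proof}

For $a\in D^{-1}$, let $T_a$ be the sum of the primary summands of $T$ at the primes dividing $\Delta_K(u_a)$. By Lemma~\ref{coprime}, no prime occurs for two values of $a$. By Lemma~\ref{degree},
\begin{equation}\label{count}
\sum_{a\in D^{-1}}\dim_kT_a\le 2g.
\end{equation}
So Theorems~\ref{main} and~\ref{second} will follow once we show that $\dim_kT_a\ge 2g_a(K)$ and $\dim_k T_a\ge 2g_\rho(K)$ for each $a\in D^{-1}$.

Fix such an $a$. Let $O$ be obtained from $R'$ by inverting every nonzero element coprime to $\Delta_K(u_a)$. It is a principal ideal domain with involution; let $\calk$ be its fraction field. It is flat over $R$, and over $\Lambda$ by way of any of the maps $z\mapsto u_b$. We write $\cala\otimes O$ for the tensor product using $z\mapsto u_a$, and $\operatorname{Tors}$ for the torsion submodule. By flatness and Lemma~\ref{coprime},
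$$H_1(M_b;O)=0\ \ (b\ne a),\qquad H_1(M_a;O)=\cala\otimes O,\qquad \operatorname{Tors}H_1(N;O)=T_a\otimes_R O.$$
The linking form of $M_a$ is $Bl_K\otimes O$. The last two modules have dimensions $c\dim_\qq\cala$ and $c\dim_kT_a$ over $k'$.

\begin{lemma}\label{metabolizer}
The kernel $\calq$ of the map $\iota\co(\cala\otimes O)\oplus(T_a\otimes O)\to H_1(Y;O)$ induced by inclusion is a metabolizer for the linking form of $\partial Y$.
\end{lemma}

\begin{proof}
By Theorem~\ref{cover}(3), $H_2(Y;O)$ is torsion. So an element of $H_2(Y,\partial Y;O)$ whose boundary is torsion is itself torsion. It follows that $\calq=\partial\operatorname{Tors}H_2(Y,\partial Y;O)$.

Duality and universal coefficients give a nonsingular $\calk/O$--valued pairing between $\operatorname{Tors}H_2(Y,\partial Y;O)$ and $\operatorname{Tors}H_1(Y;O)$. By naturality, the linking of $\partial\xi$ with $y$ equals, up to sign, the pairing of $\xi$ with $\iota(y)$. Hence $y\in\calq^\perp$ if and only if $\iota(y)=0$.
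\end{proof}

\section{Algebraic concordance}

We now prove Theorem~\ref{main}. Passing from $R$ to $R'$ can make an anisotropic form isotropic at some primes. The fact that $c$ is odd provides a prime at which this does not happen.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Fix $a\in D^{-1}$ and one of the summands $h_\lambda/\lambda$ in Lemma~\ref{witt}. Put $q=\lambda(u_a)$ and $\kappa=R/(q)$. The ring $R'$ is obtained from $R$ by adjoining $c$th roots of $|P|$ units, and the characteristic is zero. So $R'/(q)$ is a product of fields, of total degree $c^{|P|}$ over $\kappa$. In particular, every prime of $R'$ over $q$ is unramified.

The involution permutes these fields, and the total degree is odd. Therefore one of them, say $\kappa'=R'/(q')$, is preserved by the involution and has odd degree over $\kappa$. By Lemmas~\ref{coprime} and~\ref{extend}, $h_\lambda$ remains anisotropic over $\kappa$, and then over $\kappa'$.

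By Lemma~\ref{metabolizer}, the linking form on $T_a\otimes O$ is Witt equivalent to $Bl_K\otimes O$. Consider the $q'$--primary parts. For $\lambda'\ne\lambda$, the summand $h_{\lambda'}/\lambda'$ contributes nothing, because $\lambda$ and $\lambda'$ are coprime. Thus the $q'$--primary part of $T_a\otimes O$ is Witt equivalent to $(h_\lambda\otimes\kappa')/q$. This form is anisotropic and has length $r_\lambda$, so that primary part has length at least $r_\lambda$.

Since $q'$ is unramified, the $q$--primary part of $T_a$ has the same length. Its dimension over $k$ is therefore at least $r_\lambda\deg\lambda$. Summing over $\lambda$ gives $\dim_kT_a\ge 2g_a(K)$. By~\eqref{count}, $2g\ge 2^n\cdot 2g_a(K)$.
\end{proof}

\section{Metabelian signatures}

We need four properties of the invariant $\rho(M,\varphi)$, where $M$ is a closed oriented $3$--manifold and $\varphi\co\pi_1(M)\to\Gamma$. They are collected in~\cite[Section 2]{chl}.
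\begin{enumerate}
\item[(i)] It depends only on $M$ and the kernel of $\varphi$.
\item[(ii)] If $\Gamma$ is PTFA, $\varphi$ is defined on a $4$--manifold $Y$, and $H_2(Y;\calk\Gamma)=0$, then the $\rho$--invariants of the components of $\partial Y$ sum to $-\sigma(Y)$.
\item[(iii)] For fixed $M$, it is bounded independently of $\varphi$~\cite{cg}.
\item[(iv)] Let $K$ be obtained from $K_0$ by infection with $L$ along each component $\alpha_j$ of a trivial link, where $\operatorname{lk}(\alpha_j,K_0)=0$. If $\Gamma$ is metabelian and PTFA, then $\varphi\co\pi_1(M_K)\to\Gamma$ induces a homomorphism $\varphi_0$ on $\pi_1(M_{K_0})$, and $\rho(M_K,\varphi)=\rho(M_{K_0},\varphi_0)+e\rho_0(L)$. Here $e$ is the number of $j$ with $\varphi_0(\alpha_j)\ne1$.
\end{enumerate}

\begin{proof}[\bf Proof of Theorem~\ref{second}]
Fix $a\in D^{-1}$, with $O$ as in Section~\ref{torsion}. Let $\Pi=\pi_1(Y)$. Each element of $\ker\psi\subset\Pi$ has a class in $H_1(Y;O)$, and conjugation multiplies this class by a unit. For an $O$--submodule $B\subset H_1(Y;O)$, the elements with class in $B$ therefore form a normal subgroup $\Pi_B$. The group $\ker\psi/\Pi_B$ embeds in a rational vector space, so $\Pi/\Pi_B$ is PTFA.

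The meridians of the $M_b$ survive in $\Pi/\Pi_B$. By Theorem~\ref{cover}(3) and (ii), the sum of the $\rho$--invariants of the components of $\partial Y$ does not depend on $B$. We compare the two choices
$$B_1=\operatorname{Tors}H_1(Y;O),\qquad B_2=\iota(T_a\otimes O)\subset B_1.$$

On $N$ they give the same kernel. Indeed, $H_1(N;\calk)\to H_1(Y;\calk)$ is injective, so a class in $H_1(N;O)$ mapping into $B_1$ is torsion, and hence maps into $B_2$. On $M_b$ with $b\ne a$, both kernels are the commutator subgroup, since $H_1(M_b;O)=0$. By (i), the two $\rho$--invariants of $M_a$ must then agree.

For $B_1$, the invariant of $M_a$ is $\rho_0(K)$, because $H_1(M_a;O)$ is torsion. For $B_2$ it is $\rho(K,Q)$, where
$$Q=\{y\in\cala\ :\ \iota(y\otimes1)\in B_2\}.$$
Thus $\rho(K,Q)=\rho_0(K)$.

By the definition of $Q$, the submodule $Q\otimes O$ lies in the projection of $\calq$ to $\cala\otimes O$. By Lemma~\ref{metabolizer}, $\calq$ has half the dimension of the module containing it. Hence
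$$c\dim_\qq Q\le\dim_{k'}\calq=\tfrac c2(\dim_\qq\cala+\dim_kT_a).$$
This gives $\dim_kT_a\ge 2g_\rho(K)$, and the theorem follows from~\eqref{count}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{generic}]
The knot $K$ is obtained from $K_0$ by infection along circles $\alpha_1,\ldots,\alpha_{2h}$ linking the bands. It has the same Seifert matrix as $K_0$, so $\dim\cala=2h$, and the $\alpha_j$ generate $\cala$.

Apply (iv) to the quotient defining $\rho(K,Q)$. Then $e=0$ if $Q=\cala$, and $e\ge1$ otherwise. Let $C$ be the bound in (iii) for $M_{K_0}$. If $|\rho_0(L)|>2C$, then $\rho(K,Q)\ne\rho_0(K)$ for every proper submodule $Q$. So $g_\rho(K)=h$, and
$$2^nh\le\beta_n(K)\le 2^ng_c(K)\le 2^nh.$$

For the last assertion, take a Seifert matrix of least size in the class of $K'$. It is nonsingular, as shown in the appendix. Form its block sum with $h-g_a(K')$ copies of the metabolic matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, and realize the result by $K_0$. For $L$ take a sum of sufficiently many right-handed trefoils.
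\end{proof}

\section{Reversible knots}

The proof of Theorem~\ref{reversible} combines known covering links with a result on cables. We quote three facts.
\begin{enumerate}
\item[(a)] Consider a partially iterated Bing double of $K$ with at least three components, two of which come from doubling a single component. Take the double cover branched over one of these two. Suitable lifts of all the other components, one of each, form the link in which that doubling is undone. See~\cite{vc} and~\cite[Covering Theorem B]{lvc}.
\item[(b)] Suppose a link is concordant, in a $\zz_{(2)}$--homology cobordism, to a boundary link. Then so is its preimage in the double cover branched over a component, and the surfaces lift homeomorphically~\cite[Section 5]{lvc}.
\item[(c)] The zero surgeries on $K$ and on its cable $K_{2,1}$ are rationally homology cobordant. A knot is rationally slice exactly when its zero surgery is rationally homology cobordant to $S^1\times S^2$. See~\cite{cfhh}.
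\end{enumerate}

\begin{proof}[\bf Proof of Theorem~\ref{reversible}]
Choose $J$ and $i$ with genus$(F_i)=g=\beta_n(K)$. Apply (a) repeatedly, never branching over the current lift of the $i$th component. We reach $B_1(K)=(L,L')$, where $L$ is a lift of that component. Now take the $4$--fold cover branched over $L'$, as two successive double covers.

By (b), the four lifts $L_0,\ldots,L_3$ of $L$ are concordant to a boundary link with surfaces of genus $g$. The far end of the homology cobordism bounds a $\zz_{(2)}$--homology ball, being $\zz_{(2)}$--homology cobordant to $S^3$. After capping off that end, the $L_j$ bound disjoint surfaces of genus $g$ in a $\zz_{(2)}$--homology ball.

We recall the description of this covering link from~\cite{clr}. Before infection, $L$, $L'$ and $\eta$ are the Borromean rings. The preimage of $L\cup\eta$ is a closed chain $L_0,\eta_0,L_1,\eta_1,\ldots,L_3,\eta_3$, in which consecutive rings form Hopf links of alternating sign. The curve $\eta$ lies in a ball missing $L'$, so the infection lifts to untwisted infections by $K$ along the $\eta_j$.

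It follows that $L_0$ is $K\#K^r$. Also, $L_0\cup L_1$ consists of two untwisted parallel copies of $K$, produced by $\eta_0$, with a local knot $K$ or $K^r$ tied in each, produced by $\eta_3$ and $\eta_1$. Orient the two copies coherently and join them by a half-twisted band. Since $K^r$ is concordant to $K$, the result is concordant to $K_{2,1}\#K\#K$.

Thus, in $\zz_{(2)}$--homology balls, $K_{2,1}\#K\#K$ bounds a surface of genus $2g$ and $K\#K$ bounds one of genus $g$. Subtracting, $K_{2,1}$ bounds a surface of genus $3g$. If $g=0$, then $K$ is rationally slice by (c).
\end{proof}

\section{Conclusion}

For every knot $K$ we have shown that
$$2^n\max\{g_a(K),g_\rho(K)\}\ \le\ \beta_n(K)\ \le\ 2^ng_c(K).$$
The lower bound used only the form of the word $w$ in Section~\ref{covers}. It therefore holds for partially iterated Bing doubles, with $n$ replaced by the depth of the chosen component in the doubling tree.

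When the two ends of the inequality agree, as they do for the figure eight knot, all $2^n$ surfaces attain the minimum at once. The knots with $g_c>\max\{g_a,g_\rho\}$ are not settled by these bounds.

\vskip.1in
\noindent{\bf Problem.} Is $\beta_n(K)=2^ng_c(K)$ for every knot $K$? Does Theorem~\ref{reversible} hold for knots that are not concordant to their reverses?

\appendix
\section{Seifert matrices of least size}

\begin{proof}[\bf Proof of Lemma~\ref{witt}]
Let $A$ be a Seifert matrix of least size $2h=2g_a(K)$ in the algebraic concordance class of $K$. Algebraically concordant knots have Witt equivalent Blanchfield forms~\cite{kearton}. We show that $A$ is nonsingular and that its Blanchfield form is anisotropic.

We first claim that there is no nonzero subspace $L\subset\qq^{2h}$ on which the form $A$ vanishes and for which $\dim(AL+A^TL)\le\dim L$. Suppose there is one. Since $A-A^T$ is invertible, $AL+A^TL=(A-A^T)L$. Let $L^\perp\supset L$ be the orthogonal complement of $L$ for $A-A^T$. Then $L^\perp$ is orthogonal to $L$ under both $A$ and $A^T$. So $A$ induces a form $A'$ on
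$$(L^\perp\cap\zz^{2h})/(L\cap\zz^{2h}),$$
and $A'-A'^T$ is unimodular. The form $A\oplus-A'$ vanishes on the diagonal image of $L^\perp\cap\zz^{2h}$, which has half rank. Thus $A'$ is a smaller Seifert matrix in the same class. This contradiction proves the claim. Taking $L=\ker A$ shows that $A$ is nonsingular.

The Blanchfield form of $A$ is the pairing
$$(v,v')\mapsto v^T(z-1)(A-zA^T)^{-1}\,\overline{v'}$$
on $\Lambda^{2h}/(zA-A^T)\Lambda^{2h}$; see~\cite{fp}. This module is the space $\qq^{2h}$ of constant vectors, with $z$ acting by $A^TA^{-1}$.

Let $L'$ be an isotropic submodule and let $v,v'\in L'$. The displayed rational function lies in $\Lambda$ and is finite at $0$ and $\infty$, so it is constant. It vanishes at $z=1$, so it is zero. Setting $z=0$ gives $v^TA^{-1}v'=0$. Hence $A$ vanishes on $L=A^{-1}L'$. Also $AL=L'=A^TL$, since $L'$ is invariant under $z$. By the claim, $L'=0$.

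We now have an anisotropic form of dimension $2h$. Its $\lambda$--primary part is isotropic, and hence zero, unless $\lambda$ and $\bar\lambda$ are associates. If that part is killed by $\lambda^m$ with $m\ge2$, its image under $\lambda^{m-1}$ is isotropic, and hence zero. So each primary part is killed by $\lambda$.

Alexander polynomials do not vanish at $\pm1$. Therefore each $\lambda$ that occurs can be normalized so that $\bar\lambda=\lambda$, and $z\ne z^{-1}$ in $\Lambda/(\lambda)$. The $\lambda$--primary part is then $h_\lambda/\lambda$, with $h_\lambda$ anisotropic and hermitian, and $\sum r_\lambda\deg\lambda=2h$. Each such $\lambda$ divides $\Delta_K$, because the anisotropic form is a subquotient of $Bl_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chamem} J. C. Cha, {\it The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. 189 (2007), no. 885.

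\bibitem{cha} J. C. Cha, {\it Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, arXiv:0705.0088.

\bibitem{cf} J. C. Cha and S. Friedl, {\it Twisted torsion invariants and link concordance}, arXiv:1001.0926.

\bibitem{ck} J. C. Cha and T. Kim, {\it Covering link calculus and iterated Bing doubles}, Geom. Topol. 12 (2008), 2173--2201.

\bibitem{clr} J. C. Cha, C. Livingston and D. Ruberman, {\it Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 403--410.

\bibitem{cg} J. Cheeger and M. Gromov, {\it Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985), 1--34.

\bibitem{cim} D. Cimasoni, {\it Slicing Bing doubles}, Algebr. Geom. Topol. 6 (2006), 2395--2415.

\bibitem{ccs} D. Cimasoni, A. Conway and G. Simian, {\it Algebraic concordance of links}, arXiv:2607.25972.

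\bibitem{cfhh} T. Cochran, B. Franklin, M. Hedden and P. Horn, {\it Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. 141 (2013), 2193--2208.

\bibitem{chl} T. Cochran, S. Harvey and C. Leidy, {\it Link concordance and generalized doubling operators}, Algebr. Geom. Topol. 8 (2008), 1593--1646.

\bibitem{co} T. Cochran and K. Orr, {\it Not all links are concordant to boundary links}, Ann. of Math. 138 (1993), 519--554.

\bibitem{cot} T. Cochran, K. Orr and P. Teichner, {\it Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

\bibitem{fp} S. Friedl and M. Powell, {\it A calculation of Blanchfield pairings of $3$-manifolds and knots}, Mosc. Math. J. 17 (2017), 59--77.

\bibitem{harvey} S. Harvey, {\it Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. 12 (2008), 387--430.

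\bibitem{hillman} J. Hillman, {\it Algebraic invariants of links}, second edition, World Scientific, 2012.

\bibitem{kearton} C. Kearton, {\it Cobordism of knots and Blanchfield duality}, J. London Math. Soc. (2) 10 (1975), 406--408.

\bibitem{lam} T. Y. Lam, {\it Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem{levine} J. Levine, {\it Knot cobordism groups in codimension two}, Comment. Math. Helv. 44 (1969), 229--244.

\bibitem{liv1} C. Livingston, {\it The concordance genus of knots}, Algebr. Geom. Topol. 4 (2004), 1--22.

\bibitem{liv2} C. Livingston, {\it The concordance genus of a knot, II}, Algebr. Geom. Topol. 9 (2009), 167--185.

\bibitem{lvc} C. Livingston and C. Van Cott, {\it Concordance of Bing doubles and boundary genus}, arXiv:1009.3164.

\bibitem{stallings} J. Stallings, {\it Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

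\bibitem{vc} C. Van Cott, {\it An obstruction to slicing iterated Bing doubles}, arXiv:0907.4948.

\end{thebibliography}

\end{document}
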